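\documentclass{article}

\usepackage{mathtools}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{enumerate}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\Gen}{\mathcal G}
\newcommand{\Sch}{\mathcal S}
\newcommand{\one}{\mathbf 1}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Ort}{\operatorname{O}}
\newcommand{\Sp}{\mathrm{Sp}}

\newtheorem{thm}{Theorem}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\begin{center}
{\Large\bf Linear independence of theta series in an arbitrary genus of positive-definite lattices}
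\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace*{0.8cm}
\begin{center}
\begin{minipage}{.8\textwidth}
\noindent
{\small The theta series of any genus of positive-definite lattices of rank $m\geq3$ are shown to be linearly independent in degree $\lfloor\max(\frac{3m}{4},m-\frac{\mu}{2})\rfloor$, where $\mu$ is read off from the Jordan decompositions. The bound is attained for every $1\leq\mu\leq\lceil\frac m2\rceil$. In particular, $\lfloor\frac{3m}{4}\rfloor$ is the optimal degree for the class of lattices whose discriminant group has odd exponent free of fourth powers.}
\end{minipage}
\end{center}

\footnotetext{Mathematics Subject Classification 11F27 -- 11F46 -- 11F70 -- 11E45}

\vspace*{0.8cm}

\section{Introduction}

Let $L$ be a positive-definite integral lattice of rank $m$, with dual lattice $L^\#$. We write $(x,x)$ for the Gram matrix of a tuple $x$ of vectors. The \emph{theta series} of $L$ of degree $g\geq0$ is
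\[ \theta_L^{(g)}(\tau)\coloneqq\frac{1}{|\Aut(L)|}\sum_{x\in L^g}e^{\pi i\tr((x,x)\tau)}, \]
where $\tau$ lies in the Siegel half-space. Let $\Gen$ be the set of isometry classes in the genus of $L$, and let $\vartheta_\Gen^{(g)}$ be the linear map on $\C[\Gen]$ that sends a class to its theta series. The kernel of $\vartheta_\Gen^{(g)}$ decreases with $g$ and is zero for $g=m$. We study the least degree $g(\Gen)$ in which it is zero.

Kitaoka \cite{Kitaoka} proved that $g(\Gen)\leq m-1$, and we know of no better bound for general genera. For quaternary lattices attached to Eichler orders of square-free level, B\"ocherer and Schulze-Pillot \cite{BSP} related the kernel in degree $2$ to central $L$-values. For the even unimodular genus, $g(\Gen)$ is $4$ in rank $16$ \cite{Igusa} and $12$ in rank $24$ \cite{BFW}. M\"uller \cite{Mueller} recently proved for this genus that
\[ \frac m2\leq g(\Gen)\leq\frac{3m}{4}\qquad(m\geq24). \]
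We remove the assumption that the lattices are even and unimodular, and we show that the resulting upper bound is optimal.

Write $M(t)$ for the lattice $M$ with its form multiplied by $t$. By a \emph{vertex lattice} over $\Z_p$ we mean a lattice $A(p^i)\perp B(p^{i+1})$, where $A$ and $B$ are even unimodular $\Z_p$-lattices, possibly zero. Let $\mu_p$ be the largest rank of a vertex lattice that is an orthogonal summand of $L_p=L\otimes\Z_p$, and put
\[ \mu=\mu(\Gen)\coloneqq\min_p\mu_p. \]
Take a Jordan decomposition of $L_p$ into lattices $L_i(p^i)$ with $L_i$ unimodular of rank $m_i$. For odd $p$ we have
\[ \mu_p=\max_i\,(m_i+m_{i+1}). \]
The same holds for $p=2$ if all $L_i$ are even. In general $\mu_2$ is smaller by at most $4$, since a unimodular $\Z_2$-lattice is the orthogonal sum of an even one and one of rank at most $2$. For odd $p$ let $w_i$ be the Witt index of $L_i/pL_i$ and put
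\[ \nu_p\coloneqq\max_i\,(m_i-w_i+m_{i+1}-w_{i+1}),\qquad\text{so that}\quad\frac{\mu_p}{2}\leq\nu_p\leq\frac{\mu_p}{2}+2. \]

\begin{thm}\label{thm:main}
Let $m\geq3$.
\begin{enumerate}[(i)]
\item Every genus $\Gen$ of rank $m$ satisfies
\[ g(\Gen)\leq\max\Big(\frac{3m}{4},\,m-\frac{\mu}{2}\Big). \]
\item Fix two distinct odd primes $p$ and $q$. Up to scaling, all but finitely many genera $\Gen$ of rank $m$ satisfy
\[ g(\Gen)\geq m-\max(\nu_p,\nu_q)\geq m-\frac{\max(\mu_p,\mu_q)}{2}-2. \]
\end{enumerate}
\end{thm}

Thus $g(\Gen)\leq\frac{3m}{4}$ as soon as $\mu\geq\frac m2$. This covers all unimodular lattices, odd or even, and all even lattices of square-free level. Also, up to scaling, $g(\Gen)\geq\frac m2-2$ with finitely many exceptions in each rank. In the following cases the two bounds meet.

\begin{cor}\label{cor:sharp}
Let $m\geq3$.
\begin{enumerate}[(i)]
\item For every $1\leq\mu\leq\lceil m/2\rceil$ there are infinitely many pairwise non-similar genera of rank $m$ with $\mu(\Gen)=\mu$ and $g(\Gen)=\lfloor m-\mu/2\rfloor$.
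\item Let $k\geq2$. Among the genera of rank $m$ for which the exponent of $L^\#/L$ is odd and free of $2k$-th powers, the largest value of $g(\Gen)$ is exactly $\lfloor m-\frac{m}{2k}\rfloor$. For $k=2$ this is $\lfloor\frac{3m}{4}\rfloor$.
\end{enumerate}
\end{cor}

\begin{rem}
We do not determine $g(\Gen)$ for each individual genus. In particular, we obtain nothing new for even unimodular lattices. For these, \cite[Remark 1]{Mueller} and the non-vanishing theorem of \cite{Central} give $g(\Gen)<\frac{3m}{4}$.
\end{rem}

The upper bound follows the plan of \cite{Mueller}: a relation among theta series forces a zero of a standard $L$-function, and the Arthur parameter restricts where such a zero can lie. In \cite{Mueller} the zero comes from a level one theorem of B\"ocherer \cite{Boecherer}. The general non-vanishing criteria of \cite{GQT,Yamana} cannot simply take its place, because they allow all Schwartz functions, whereas $\theta_L^{(g)}$ involves only the characteristic function of $L^g$. Our main new ingredient is Proposition \ref{prp:local}, which shows that this one function suffices in degree $g\geq\lfloor m-\mu/2\rfloor$. The lower bound comes from twisting theta functions by a sign character, a device that goes back to Rallis \cite{Rallis}.

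Sections \ref{sec:aut} and \ref{sec:theta} collect the automorphic results we use, and Section \ref{sec:local} contains the local arguments. The theorem and its corollary are proved in Section \ref{sec:proof}.

\begin{rem}
Like \cite{Mueller}, part (i) of Theorem \ref{thm:main} relies on Arthur's classification \cite{Arthur}, although we need only the existence of parameters and not the multiplicity formula. After \cite{AGIKMS}, the one missing ingredient of that classification was the twisted weighted fundamental lemma, which is supplied by the recent preprint \cite{HalleckDube}. Part (ii) does not depend on these results.
\end{rem}

\section{Automorphic representations and Arthur\\ parameters}\label{sec:aut}

Let $\A=\R\times\A_{\mathrm f}$ be the adele ring of $\Q$. We put $V=L\otimes\Q$, $Q(v)=(v,v)/2$ and $G=\Ort(V)$. The quotient $[G]=G(\Q)\backslash G(\A)$ is compact. Let $K_p=\Ort(L_p)$ and $K=G(\R)\times\prod_pK_p$. The map $h\mapsto hL$ identifies $[G]/K$ with $\Gen$, so we regard $\C[\Gen]$ as the space of right $K$-invariant functions on $[G]$.

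The letter $S$ denotes a finite set of primes containing those that divide $2\det L$. The Hecke algebras of the pairs $(G(\Q_p),K_p)$ with $p\notin S$ act on $\C[\Gen]$ by commuting operators. An \emph{eigenform} is a non-zero common eigenvector $f$. The right translates of $f$ span a direct sum of irreducible automorphic representations $\pi$, all of which have the Hecke eigenvalues of $f$. In the standard representation their Satake parameters are conjugacy classes $c_p(\pi)$ in $\GL_{2\lfloor m/2\rfloor}(\C)$. We set
\[ L^S(s,f)=L^S(s,\pi)\coloneqq\prod_{p\notin S}\det(1-p^{-s}c_p(\pi))^{-1}. \]

We need two kinds of characters of $G(\A)$ that are trivial on $G(\Q)$. A \emph{sign character} is the product of the local determinants over a finite set of places of even cardinality. The other kind is $\chi\circ\sn$, where $\chi$ is an idele class character with $\chi^2=1$ and the spinor norm $\sn$ sends the reflection in $v$ to $Q(v)$. Twisting by $\chi\circ\sn$ multiplies $c_p(\pi)$ by $\chi(p)$ for almost all $p$.

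The next result is due to Arthur \cite{Arthur} for quasi-split groups. For our group it is \cite[Theorem 2.1]{ChenZou} if $m$ is even, and part of the main theorem of \cite{Ishimoto} if $m$ is odd.

\begin{thm}\label{thm:Arthur}
Let $\pi$ be an irreducible automorphic representation of $G$. There are self-dual unitary cuspidal representations $\pi_i$ of $\GL_{n_i}(\A)$ and integers $d_i\geq1$ with $\sum_in_id_i=2\lfloor m/2\rfloor$ such that
\begin{equation}\label{eq:L}
L^S(s,\pi\otimes(\chi\circ\sn))=\prod_i\prod_{j=0}^{d_i-1}L^S\Big(s+j-\frac{d_i-1}{2},\pi_i\otimes\chi\Big)
\end{equation}
whenever $\chi^2=1$ and $S$ is large enough. If $n_i=1$, then $d_i\equiv m+1\bmod2$.
\end{thm}

By Jacquet and Shalika \cite{JS1,JS2}, the function $L^S(s,\pi_i\otimes\chi)$ has no zero at real $s\geq1$.

\section{Theta correspondence}\label{sec:theta}

Let $V_p=V\otimes\Q_p$, and let $\psi$ be the standard character of $\Q_p$, with kernel $\Z_p$. We write tuples of vectors as rows, so that $\GL_n(\Q_p)$ acts on $V_p^n$ from the right. Up to scalars, the Weil representation of $\Sp_{2n}(\Q_p)$ on the Schwartz space $\Sch(V_p^n)$ is generated by the following operators:
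\begin{enumerate}[(W1)]
\item the substitutions $x\mapsto xu$ with $u\in\GL_n(\Q_p)$;
\item multiplication by $\psi(\tr(\beta(x,x)))$ with $\beta$ symmetric;
\item the Fourier transform in any one of the $n$ variables.
\end{enumerate}
Let $M_n(L_p)$ be the smallest subspace that contains the characteristic function $\one_{L_p^n}$ and is stable under these operators. It consists of $K_p$-invariant functions, and it does not change when the form is rescaled. By (W2) and Fourier expansion, it is stable under multiplication by locally constant functions of $(x,x)$. Moreover, $M_a(L_p)\otimes M_b(L_p)\subset M_{a+b}(L_p)$.

For a continuous function $f$ on $[G]$ and $\varphi\in\Sch(V(\A)^n)$ let
\[ \Theta(f,\varphi)\coloneqq\int_{[G]}f(h)\sum_{x\in V^n}\varphi(h^{-1}x)\,\mathrm dh. \]
We say that $f$ \emph{lifts to degree $n$} if $\Theta(f,\varphi)\neq0$ for some $\varphi$. For $\varphi\in\Sch(V(\A_{\mathrm f})^n)$ and a symmetric matrix $T$, we define $c_T(f,\varphi)$ by the same formula with the sum restricted to $(x,x)=T$. For $f\in\C[\Gen]$ put
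\[ \Ann_n(f)\coloneqq\{\varphi\in\Sch(V(\A_{\mathrm f})^n)\mid c_T(f,\varphi)=0\text{ for all }T\}. \]
The average over $G(\R)$ of a function $\varphi_\infty\in\Sch(V(\R)^n)$ depends only on the Gram matrix. Hence $\varphi\in\Ann_n(f)$ if and only if $\Theta(f,\varphi_\infty\otimes\varphi)=0$ for all $\varphi_\infty$. The functional $\Theta(f,\cdot)$ is invariant under $\Sp_{2n}(\Q)$, and this group is dense in $\Sp_{2n}(\A_{\mathrm f})$. Therefore $\Ann_n(f)$ is stable under the Weil representation. Up to a common factor, the Fourier coefficients of $\vartheta_\Gen^{(g)}(f)$ are the numbers $c_T(f,\bigotimes_p\one_{L_p^g})$. It follows that
\begin{equation}\label{eq:ann}
\vartheta_\Gen^{(g)}(f)=0\quad\Longleftrightarrow\quad\bigotimes\nolimits_p'M_g(L_p)\subset\Ann_g(f).
\end{equation}

Poles of $L$-functions are handled by the following theorem; see also \cite{Moeglin,Yamana}.

\begin{thm}[Ginzburg--Jiang--Soudry \cite{GJS}]\label{thm:GJS}
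Let $\pi$ be an irreducible automorphic representation of $G$, and let $0\leq r<m/2$ be an integer. If $L^S(s,\pi)$ has a pole at $s=m/2-r$, then there is a sign character $\epsilon$ such that some element of $\pi\otimes\epsilon$ lifts to degree $r$.
\end{thm}

For zeros we use the regularized Siegel--Weil formula. Let $\mathbb V=V\perp V(-1)$, let $1\leq c\leq m/2$, and put $g=m-c$ and $s_0=g-\frac{m-1}{2}>0$. A function $\phi\in\Sch(\mathbb V(\A)^g)$ defines the function
\[ \Phi_{s_0}(\gamma)=\int_{V(\A)^g}\phi\big(\gamma^{-1}(x\oplus x)\big)\,\mathrm dx,\qquad\gamma\in\Ort(\mathbb V)(\A). \]
It lies in the representation induced from the character $|\det|^{s_0}$ of the stabilizer of the diagonal. Let $\Phi_s$ be the standard section extending it, and let $E(s,\phi)$ be the corresponding Eisenstein series.

For $1\leq n<m$ and $\phi\in\Sch(\mathbb V(\A)^n)$, the regularized theta integral of Kudla and Rallis is the function
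\[ B^{(n)}(s,\phi)(\gamma)=\frac{1}{P_n(s)}\int_{\Sp_{2n}(\Q)\backslash\Sp_{2n}(\A)}\theta(\gamma,\sigma;\mathfrak z\phi)\,E_n(\sigma,s)\,\mathrm d\sigma \]
(see \cite{GQT}). Here $\theta$ is the theta kernel, $E_n$ is an auxiliary Eisenstein series and $P_n$ is a scalar function. The operator $\mathfrak z$ is a Hecke or differential operator of $\Sp_{2n}$ at one place, and it makes the kernel rapidly decreasing in $\sigma$. We let $B^{(0)}$ be a constant function.

\begin{thm}[Gan--Qiu--Takeda \cite{GQT}]\label{thm:GQT}
The series $E(s,\phi)$ has at most a simple pole at $s_0$. Its residue and its constant Laurent coefficient at $s_0$ are linear combinations of Laurent coefficients of $B^{(g)}(s,\phi)$ and of functions $B^{(c-1)}(s,\phi')$ with $\phi'\in\Sch(\mathbb V(\A)^{c-1})$.
\end{thm}

This is \cite[Theorem 1.1]{GQT} for the pair $(\Ort_{m,m},\Sp_{2g})$, combined with the first term identity recalled just before it, which expresses all the residues through $B^{(c-1)}$. We use it in the following form.

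\begin{prp}\label{prp:zero}
Let $1\leq c\leq m/2$ and $g=m-c$. Suppose that for every prime $p$ there are $\varphi_p\in M_g(L_p)$ and $\varphi_p'\in\Sch(V_p^g)$ such that
\begin{equation}\label{eq:inversion}
\int_{V_p^g}\varphi_p(h^{-1}x)\varphi_p'(x)\,\mathrm dx=\one_{K_p}(h)\qquad\text{for all }h\in G(\Q_p).
\end{equation}
Let $f\in\ker\vartheta_\Gen^{(g)}$ be an eigenform that does not lift to degree $c-1$. Then $L^S(s,f)$ vanishes at $s=g+1-m/2$ for all sufficiently large $S$.
\end{prp}

\begin{proof}
Let $\varphi$ and $\varphi'$ be the products of the given functions at $p\in S$, of $\one_{L_p^g}$ at $p\notin S$, and of the Gaussian at infinity. Put $\phi=\varphi\otimes\varphi'$ and
\[ I(s)=\int_{[G]\times[G]}E(s,\phi)(h_1,h_2)\,f(h_1)\overline{f(h_2)}\,\mathrm dh_1\,\mathrm dh_2. \]
By \eqref{eq:ann}, the function $h_1\mapsto\theta((h_1,h_2),\sigma;\phi)$ integrates to zero against $f$, for all $h_2$ and $\sigma$. By assumption the same holds for every theta kernel of degree $c-1$. This property is preserved by $\mathfrak z$, which acts on the variable $\sigma$. Since $[G]$ is compact, it passes to the regularized integrals and their Laurent coefficients. Theorem \ref{thm:GQT} therefore shows that $I(s)$ is holomorphic and zero at $s_0$.

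On the other hand, $I(s)$ is the doubling integral of Piatetski-Shapiro and Rallis \cite{PSR}. For $\operatorname{Re}(s)$ large it unfolds to $\int_{G(\A)}\Phi_s(h,1)\langle f(\cdot\,h),f\rangle\,\mathrm dh$. By \eqref{eq:inversion}, the factor of $\Phi_s(h,1)$ at $p\in S$ is supported on $K_p$. The unramified computation of \cite{PSR,LapidRallis} then gives
\[ I(s)=\frac{L^S(s+\frac12,f)\,\langle f,f\rangle}{\prod_{j=1}^{\lfloor m/2\rfloor}\zeta^S(2s+m+1-2j)}\int_{G(\R)\times\prod_{p\in S}K_p}\Phi_s(k,1)\,\mathrm dk. \]
The last integral is entire, and at $s_0$ its integrand is a positive constant. The zeta factors are finite and non-zero at $s_0>0$. Hence $L^S(s_0+\frac12,f)=0$.
\end{proof}

\section{Local test functions}\label{sec:local}

In this section $p$ is fixed, and $L$, $V$, $G$, $K$ stand for $L_p$, $V_p$, $G(\Q_p)$, $K_p$. Standard facts on local lattices can be found in \cite{OMeara}.

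We write $L=Z\perp N$, where $N$ is a vertex lattice of rank $\mu_p$ and $Z$ has rank $a=m-\mu_p$. Let $V=X\perp W$ be the corresponding decomposition. After rescaling we may assume that $N=A\perp B(p)$; then $L$ need no longer be integral. Put
\[ \Lambda_0=N\ \supset\ \Lambda_1=pN^\#\ \supset\ \Lambda_2=pN. \]
For $i=0,1$ the form $p^{-i}Q$ makes $\Lambda_i/\Lambda_{i+1}$ a quadratic space over $\F_p$ with non-degenerate bilinear form. Passing from $N$ to $\Lambda_1(p^{-1})$ exchanges the two spaces. For a subspace $U\subset W$ let $\bar U_i$ be the image of $U\cap\Lambda_i$ in $\Lambda_i/\Lambda_{i+1}$. Then $\dim\bar U_0+\dim\bar U_1=\dim U$.

For unimodular $N$ and odd $p$, the first lemma is due to Howe \cite{Howe}.

\begin{lem}\label{lem:vertex}
For all $b\geq0$ we have $M_b(N)=\Sch(W^b)^{\Ort(N)}$.
\end{lem}

\begin{proof}
We first prove a version of Witt's theorem. Let $\alpha:U\to U'$ be a bijective isometry between subspaces of $W$ with $\alpha(U\cap\Lambda_i)=U'\cap\Lambda_i$ for $i=0,1$. We claim that $\alpha$ extends to an element of $\Ort(N)$. It is enough to enlarge $U$ by one dimension when $U\neq W$.

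By symmetry we may assume that some $e\in\Lambda_0$ has reduction outside $\bar U_0$. Witt's theorem over $\F_p$ gives $e'\in\Lambda_0$ with reduction outside $\bar U_0'$ such that
\[ Q(e')\equiv Q(e)\quad\text{and}\quad(e',\alpha y)\equiv(e,y)\pmod p\qquad\text{for all }y\in U\cap\Lambda_0. \]
The module $(U'\cap\Lambda_0)\oplus\Z_pe'$ is a direct summand of $\Lambda_0$. So every linear form on it with values in $p\Z_p$ is the pairing with an element of $\Lambda_1$. After changing $e'$ modulo $\Lambda_1$, we therefore have $(e',\alpha y)=(e,y)$ for all $y\in U$. In the same way, a solution modulo $p$ can be corrected to a vector $v\in\Lambda_0$ with $(v,U')=0$ and $(v,e')=1$. Now
\[ Q(e'+tv)=Q(e')+t+t^2Q(v), \]
and by Hensel's lemma this equals $Q(e)$ for some $t\in p\Z_p$. We extend $\alpha$ by $e\mapsto e'+tv$. The extension still respects the lattices, because $(U+\Q_pe)\cap\Lambda_i=(U\cap\Lambda_i)+p^i\Z_pe$ for $i=0,1$, and likewise on the other side. This proves the claim.

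For lattices $D_0,D_1\subset\Q_p^b$ let $\chi_{D_0,D_1}$ be the characteristic function of
\[ \{x\in W^b\mid xD_0\subset\Lambda_0,\ xD_1\subset\Lambda_1\}. \]
It is unchanged when $(D_0,D_1)$ is replaced by $(D_0+D_1,D_1+pD_0)$, so we may assume $pD_0\subset D_1\subset D_0$. A substitution (W1) then turns it into the characteristic function of $\Lambda_0^j\times\Lambda_1^{b-j}$ for some $j$. Hence it lies in $M_b(N)$.

The product of $\chi_{D_0,D_1}$ and $\chi_{D_0',D_1'}$ is $\chi_{D_0+D_0',D_1+D_1'}$. So these functions, multiplied by locally constant functions of $(x,x)$, span an algebra contained in $M_b(N)$. This algebra has no common zero. Suppose that it does not separate $x$ from $x'$. Then $(x,x)=(x',x')$, and $xu\in\Lambda_i$ is equivalent to $x'u\in\Lambda_i$ for all $u\in\Q_p^b$ and $i=0,1$. In particular $xu\mapsto x'u$ is well defined and bijective, and the claim gives $x'\in\Ort(N)x$. Thus the algebra separates orbits. As its elements are locally constant, compactness shows that it contains the characteristic function of every invariant compact open set.
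\end{proof}

The remaining $a$ variables will be used to pin down the summand $Z$.

\begin{lem}\label{lem:isolate}
Let $z\in V^a$ be a basis of $X$. Some $\varphi_0\in M_a(L)$ restricts to $\one_{Kz}$ on $Gz$.
\end{lem}

\begin{proof}
Choose a Jordan decomposition of $Z$ into $p^i$-modular lattices $R_i$. By (W1) we may take for $z$ a union of bases of the $R_i$ with $i\leq0$ and of the $R_i^\#$ with $i\geq1$. Let $\varphi_0$ be the tensor product of one factor $\one_L$ for each vector of the first kind and one factor $\one_{L^\#}$ for each vector of the second kind. For $p=2$ we will modify it below. Since $\varphi_0$ is $K$-invariant and $\varphi_0(z)\neq0$, it suffices to show that $\varphi_0(hz)\neq0$ implies $hz\in Kz$.

So let $\varphi_0(hz)\neq0$ and put $L'=h^{-1}L$. Then $R_i\subset L'$ for $i\leq0$ and $R_i^\#\subset L'^\#$ for $i\geq1$. A $p^i$-modular sublattice splits off any lattice whose inner products lie in $p^i\Z_p$. Moreover, the ranks of the Jordan constituents are invariants, and they are additive in orthogonal sums. Hence the $R_i$ with $i\leq0$ split off $L'$ one after another, starting with the smallest $i$. The same argument applies to the $R_i^\#$ in the dual of the complement, starting with the largest $i$. We obtain
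\[ L'=Z\perp N',\qquad N'=A'\perp B'(p)\subset W, \]
where $A'$ and $B'$ are unimodular of the same ranks as $A$ and $B$.

Suppose that $A'$ and $B'$ are even. Then $N'\cong N$. Indeed, each of the two is a sum of unimodular hyperbolic planes, $p$-modular hyperbolic planes and the unique maximal even lattice on the anisotropic kernel of $W$, and the ranks determine the numbers of planes. So $L'=kL$ for some $k\in\Ort(W)$, and $hz=hkz\in Kz$. This settles the case of odd $p$.

Now let $p=2$. For a lattice $J$ put
\[ \eta_J(v)=\int_J\psi(Q(y)+(y,v))\,\mathrm dy. \]
This function is multiplicative in orthogonal sums, and $\eta_L\in M_1(L)$. We use two properties of it.
\begin{enumerate}[(a)]
\item If $J$ is integral, the integrand is a character of $J$. So $\eta_J(w/2)\neq0$ if and only if $w$ is \emph{characteristic} for $J$, meaning that $(w,y)\equiv(y,y)\bmod2$ for all $y\in J$.
\item If $J$ is $2^i$-modular with $i\neq0$, then $\eta_J(0)\neq0$. For $i>0$ this follows from (a). For $i<0$ the integral is a positive multiple of the Gauss sum of the discriminant form of the even lattice $J^\#$, and such a sum is non-zero.
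\end{enumerate}
If $R_0$ is odd, we choose its basis to contain a characteristic vector $w$ of $R_0$, and we replace the factor $\one_L$ belonging to $w$ by $v\mapsto\eta_L(v/2)$. If $R_1^\#(2)$ is odd, we make the same change with $L^\#(2)$ and $R_1^\#(2)$ in place of $L$ and $R_0$. By (a) and (b) we still have $\varphi_0(z)\neq0$.

Let again $\varphi_0(hz)\neq0$. As before, the sum $Z'$ of the $R_i$ with $i\neq0,1$ splits off, so that $L'=Z'\perp J'$ with $2J'^\#\subset J'\subset J'^\#$. If $R_0$ is odd, then $\eta_{L'}(w/2)\neq0$, so $w$ is characteristic for $J'$. Since $2J'^\#$ is even, we get $(w,J'^\#)\subset\Z_2$, that is, $w\in J'$. If $R_0$ is even or zero, then $\eta_{L'}(0)=\eta_L(0)\neq0$, so $J'$ is even. In both cases $R_0\subset J'$, and the orthogonal complement of $R_0$ in $J'$ is even. The same holds for $R_1^\#(2)\subset J'^\#(2)$. Hence $L'=Z\perp N'$ as above, with $A'$ and $B'$ even.
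\end{proof}

Let $\Omega\subset V^a$ be the set of all bases of all lattices $kZ$ with $k\in K$. It is an orbit of $K\times\GL_a(\Z_p)$ whose orbit map is a submersion, so it is compact and open. Since $\Ort(Z)\subset K$, two elements of $\Omega$ with the same Gram matrix lie in the same $K$-orbit.

\begin{lem}\label{lem:Omega}
Every $K$-invariant $\Psi\in\Sch(V^{a+b})$ with support in $\Omega\times V^b$ lies in $M_{a+b}(L)$.
\end{lem}

\begin{proof}
Fix a basis $z$ of $Z$. Let $\mathcal N\subset\Sch(V^b)=\Sch(X^b)\otimes\Sch(W^b)$ be the space of functions $y\mapsto\Psi'(z,y)$, where $\Psi'\in M_{a+b}(L)$ vanishes on $(Gz\setminus Kz)\times V^b$. By Lemma \ref{lem:isolate} it contains $\one_{L^b}=\one_{Z^b}\otimes\one_{N^b}$.

By (W1), the space $\mathcal N$ is stable under translations by $X^b$. It is also stable under multiplication by locally constant functions of the inner products between $z$ and $y$, that is, of the $X^b$-component of $y$. These operators contain the Schr\"odinger representation of the Heisenberg group on $\Sch(X^b)$, which is irreducible. Hence $\mathcal N=\Sch(X^b)\otimes\mathcal N'$ for a subspace $\mathcal N'$ containing $\one_{N^b}$.

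The operators (W1)--(W3) in the last $b$ variables preserve $\mathcal N$. Each of them is the tensor product of the corresponding operators for $X$ and $W$, so they preserve $\mathcal N'$. Lemma \ref{lem:vertex} gives $\mathcal N'\supset\Sch(W^b)^{\Ort(N)}$, and therefore $\Psi(z,\cdot)\in\mathcal N$.

By $K$-invariance, $\Psi$ then agrees with some $\Psi'\in M_{a+b}(L)$ on $Gz\times V^b$. This is the set where the first $a$ vectors have Gram matrix $(z,z)$. As $\Psi-\Psi'$ has compact support, the two functions also agree over a neighbourhood of this matrix. We now vary $z$ and cover the Gram matrices of $\Omega$ by finitely many disjoint compact open sets of this kind. Multiplying the respective $\Psi'$ by the characteristic functions of these sets and summing gives $\Psi$.
\end{proof}

\begin{prp}\label{prp:local}
Let $1\leq c\leq\lceil\mu_p/2\rceil$ and $g=m-c$.
\begin{enumerate}[(i)]
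\item There are $\varphi\in M_g(L)$ and $\varphi'\in\Sch(V^g)$ that satisfy \eqref{eq:inversion}.
\item For every $\phi\in\Sch(V^{c-1})^K$ there is $\varphi\in M_g(L)$ with $\varphi(0,y)=\phi(y)$ for all $y\in V^{c-1}$.
\item Let $0\leq r\leq c-2$ and $x\in V^r$. The stabilizer of $x$ in $K$ contains reflections whose spinor norms run through a full coset of $\Z_p^\times$.
\end{enumerate}
\end{prp}

\begin{proof}
Put $b=\mu_p-c$. Then $g=a+b$ and $b\geq\lfloor\mu_p/2\rfloor\geq c-1$.

(i) For a subspace $Y\subset p^{-1}L/L$ of dimension $j$ put $\lambda(Y)=(-1)^jp^{j(j-1)/2}$. This is the M\"obius function of the lattice of subspaces, so $\sum_{Y\subset Y'}\lambda(Y)=0$ for every $Y'\neq0$. If $\dim Y\leq b$, choose $y_Y\in(p^{-1}L)^b$ whose entries span $Y$. Let
\[ \varphi=\one_\Omega\otimes\one_{L^b},\qquad\varphi'=\one_\Omega\otimes\sum_{\dim Y\leq b}\lambda(Y)\one_{y_Y+L^b}. \]
Then $\varphi\in M_g(L)$ by Lemma \ref{lem:Omega}. With $Y_h=(p^{-1}L\cap(L+hL))/L$ we have
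\begin{equation}\label{eq:moebius}
\int_{V^g}\varphi(h^{-1}x)\varphi'(x)\,\mathrm dx=\vol(\Omega\cap h\Omega)\vol(L\cap hL)^b\sum_{\substack{Y\subset Y_h\\ \dim Y\leq b}}\lambda(Y).
\end{equation}
The right side depends only on $KhK$, and it is a positive constant on $K$.

Suppose that $h\notin K$ and $\Omega\cap h\Omega\neq\emptyset$. Changing $h$ within its double coset, we may assume that $h\in\Ort(W)$. Multiplication by $p$ identifies $Y_h$ with the image of $D=N\cap p\,hN$ in $\Lambda_0/\Lambda_2$. All inner products on $D$ are divisible by $p^2$. So the images of $D$ in $\Lambda_0/\Lambda_1$ and of $D\cap\Lambda_1$ in $\Lambda_1/\Lambda_2$ are totally isotropic, and
\[ \dim Y_h\leq\lfloor\mu_p/2\rfloor\leq b. \]
Moreover $Y_h\neq0$, because $L$ and $hL$ are distinct lattices of equal volume. Thus the sum in \eqref{eq:moebius} vanishes. Dividing $\varphi'$ by a constant gives \eqref{eq:inversion}.

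(ii) By Lemma \ref{lem:Omega} we have $\one_\Omega\otimes\one_{L^{b-c+1}}\otimes\phi\in M_g(L)$. Take the Fourier transform in the first $a$ variables and divide by $\vol(\Omega)$.

(iii) Let $U$ be the space of vectors in $W$ orthogonal to $x$, so that $\dim U\geq\mu_p-r$. The bilinear form on $\bar U_i$ has rank at least $2\dim\bar U_i-\dim\Lambda_i/\Lambda_{i+1}$. The two ranks therefore add up to at least $\mu_p-2r\geq3$. So for some $i\in\{0,1\}$ there is a binary lattice $E\subset U\cap\Lambda_i$ such that $E(p^{-i})$ is even unimodular. On $E$ the form $Q$ takes every value in $p^i\Z_p^\times$. For $v\in E$ with such a value we have $(L,v)\subset p^i\Z_p=Q(v)\Z_p$. Hence the reflection in $v$ lies in $K$, and it fixes $x$.
\end{proof}

For the lower bound we need tuples with small stabilizers.

\begin{lem}\label{lem:stab}
Let $p$ be odd and $r\geq\nu_p$. There is $x\in(L/p^mL)^r$ such that every $k\in K$ fixing $x$ acts unipotently on $L/pL$. In particular, such a $k$ has determinant $1$.
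\end{lem}

\begin{proof}
Let $J_i=L_i(p^i)$ be the Jordan constituents of $L$, and let $k_{ij}:J_j\to J_i$ be the blocks of $k\in K$. Since $(kJ_j,L)\subset p^j\Z_p$, we have $k_{ij}\equiv0\bmod p^{j-i}$ for $j>i$. So $k$ is block triangular modulo $p$, and $k_{ii}$ induces an isometry $\bar k_i$ of $L_i/pL_i$. Let $I_i$ be a maximal totally isotropic subspace of $L_i/pL_i$. If $\bar k_i$ fixes $I_i^\perp$ pointwise, it also acts trivially on the quotient by $I_i^\perp$, which is dual to $I_i$. Hence $\bar k_i$ is then unipotent.

Let $\Sigma_i$ consist of the first $m_i-w_i$ elements of $\{1,\dots,r\}$ if $i$ is even, and of the last $m_i-w_i$ elements if $i$ is odd. As $r\geq\nu_p$, we have $\Sigma_i\cap\Sigma_{i+1}=\emptyset$. Choose vectors $y_{i,s}\in J_i$ for $s\in\Sigma_i$ that reduce to a basis of $I_i^\perp$. Given $s$, let $i_1<\dots<i_t$ be the indices $i$ with $s\in\Sigma_i$. There are at most $m$ of them, and consecutive ones differ by at least $2$. Put
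\[ x_s=\sum_{l=1}^tp^{m-l}y_{i_l,s}. \]
Suppose that $kx_s\equiv x_s\bmod p^mL$, and consider the component in $J_{i_l}$ modulo $p^{m-l+1}$. The terms of index $l'<l$ vanish. So do those of index $l'>l$, because they are divisible by $p^{m-l'+2(l'-l)}$. Hence $\bar k_{i_l}$ fixes the reduction of $y_{i_l,s}$. Therefore $x=(x_1,\dots,x_r)$ has the required property.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We return to the global notation and start with the lower bound. It uses the equidistribution theorem of Einsiedler, Margulis, Mohammadi and Venkatesh \cite[Theorem 3.1]{EMMV}: for $m\geq3$, any sequence of pairwise non-similar genera of rank $m$ equidistributes in the space of real positive-definite forms modulo scaling and $\GL_m(\Z)$. In particular, a non-empty open subset of this space meets all but finitely many genera, up to scaling.

\begin{proof}[Proof of Theorem \ref{thm:main} (ii)]
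Put $r=\max(\nu_p,\nu_q)$. We may assume $r<m$, and we must find a non-zero element of $\ker\vartheta_\Gen^{(g)}$ for $g=m-r-1$.

Let $D=(pq)^m$. Choose a real positive-definite form $F_0$ in $m$ variables whose coefficients are linearly independent over $\Q$. Two integer vectors have the same value under $F_0$ only if they agree up to sign. Hence all forms $F$ in a neighbourhood of $F_0$ have the following property:
\begin{equation}\label{eq:generic}
u\in\{1,\dots,2D\}^m,\quad u'\in\Z^m,\quad F(u')=F(u)\quad\Longrightarrow\quad u'=\pm u.
\end{equation}
This neighbourhood depends only on $m$, $p$ and $q$. After excluding finitely many genera up to scaling, we may therefore choose $L=\Z^m$ in $\Gen$ such that $Q$ satisfies \eqref{eq:generic}.

Let $\xi(h)=\det(h_p)\det(h_q)$. For $\ell\in\{p,q\}$ take $x_\ell\in(L/\ell^mL)^r$ from Lemma \ref{lem:stab}. Then $\varphi_\ell(kx_\ell)=\det k$ is a well-defined function on the $K_\ell$-orbit of $x_\ell$. We extend it by zero and view it as an element of $\Sch(V_\ell^r)$ supported on $L_\ell^r$. For all other primes let $\varphi_\ell=\one_{L_\ell^r}$. The product $\varphi$ satisfies $\varphi(k^{-1}x)=\xi(k)\varphi(x)$ for $k\in K$. Choose $x\in L^r$ with coordinates in $\{1,\dots,D\}$ that reduces to $x_p$ and to $x_q$, and define
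\[ f(h)=\xi(h)\sum_{\substack{x'\in V^r\\(x',x')=(x,x)}}\varphi(h^{-1}x'). \]
This function lies in $\C[\Gen]$.

Apply \eqref{eq:generic} to the entries of $x$ and to their pairwise sums. It shows that $\pm x$ are the only tuples in $L^r$ with Gram matrix $(x,x)$. Since $\varphi(-x)=\varphi(x)=1$, we get $f(1)=2$. So $f\neq0$.

A Fourier coefficient of $\vartheta_\Gen^{(g)}(f)$ is the integral over $[G]$ of $\xi$ times a sum over tuples $(x',y)\in V^{r+g}$. We split this sum into $G(\Q)$-orbits and unfold. The contribution of an orbit then contains the factor
\[ \int_{\Ort(U)(\Q)\backslash\Ort(U)(\A)}\xi(u)\,\mathrm du, \]
where $U$ is the orthogonal complement of $(x',y)$. Since $r+g<m$, we have $U\neq0$. So $\xi$ is non-trivial on $\Ort(U)(\Q_p)$, and the integral vanishes. Thus $\vartheta_\Gen^{(g)}(f)=0$.
\end{proof}

For the upper bound we may assume $\mu\geq1$, since $g(\Gen)\leq m$ always holds. Put
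\[ c=\min\big(\lceil m/4\rceil,\lceil\mu/2\rceil\big),\qquad g=m-c. \]
Then $1\leq c\leq m/2$, and Proposition \ref{prp:local} applies at every prime. We record two facts about the kernel of $\vartheta_\Gen^{(g)}$.
\begin{enumerate}[1)]
\item\label{obs:hecke} The kernel is stable under the Hecke operators at $p\notin S$. Indeed, applying a Hecke operator to $f$ in $c_T(f,\bigotimes_\ell\one_{L_\ell^g})$ amounts to replacing $\one_{L_p^g}$ by another $K_p$-invariant function. That function lies in $M_g(L_p)$ by Lemma \ref{lem:vertex}, so \eqref{eq:ann} applies.
\item\label{obs:lift} No $f$ in the kernel lifts to a degree $r\leq c-1$. To see this, let $\phi\in\Sch(V(\A_{\mathrm f})^r)$. In computing $c_T(f,\phi)$ we may assume that $\phi$ is $K$-invariant. Proposition \ref{prp:local} (ii), applied after tensoring with $\one_{L_p^{c-1-r}}$, gives $\varphi\in\bigotimes'_pM_g(L_p)$ with $\varphi(0,y)=\phi(y)$. Let $T'$ be the block diagonal $g\times g$ matrix with blocks $0$ and $T$. Since $V$ is anisotropic, $c_T(f,\phi)=c_{T'}(f,\varphi)$, and this vanishes by \eqref{eq:ann}.
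\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:main} (i)]
Suppose that $\vartheta_\Gen^{(g)}$ is not injective. By \ref{obs:hecke}) its kernel contains an eigenform $f$. Let $\pi$ be an irreducible constituent of the span of the translates of $f$. Take $\pi_i$, $n_i$, $d_i$ as in Theorem \ref{thm:Arthur}, with $d_1$ the largest of the $d_i$.

By \ref{obs:lift}), Proposition \ref{prp:local} (i) and Proposition \ref{prp:zero}, the function $L^S(s,\pi)$ vanishes at $s=g+1-m/2$ for large $S$. So some factor in \eqref{eq:L} is evaluated there at a point smaller than $1$. This means $g+1-\frac m2-\frac{d_1-1}{2}<1$, and since $c\leq(m+3)/4$ we obtain
\[ d_1\geq m-2c+2>\frac m2. \]
It follows that $n_1=1$ and that $d_i<d_1$ for $i>1$. In particular, $\pi_1$ is a character $\chi$ with $\chi^2=1$.

Consider \eqref{eq:L} for this $\chi$ at $s=(d_1+1)/2$. One factor is $\zeta^S$ at $1$, and all the others are evaluated at points greater than $1$. Hence $L^S(s,\pi\otimes(\chi\circ\sn))$ has a pole at
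\[ \frac{d_1+1}{2}=\frac m2-r,\qquad\text{where}\quad r=\frac{m-1-d_1}{2}. \]
By the parity of $d_1$, the number $r$ is an integer with $0\leq r\leq c-2$. Theorem \ref{thm:GJS} gives a sign character $\epsilon$ such that, with $\xi=(\chi\circ\sn)\epsilon$, some element of $\pi\otimes\xi$ lifts to degree $r$. Elements of $\pi$ are linear combinations of translates of $f$. Therefore $\Theta(f\xi,\varphi)\neq0$ for some pure tensor $\varphi\in\Sch(V(\A)^r)$.

Let $p$ be any prime. As $f$ is $K_p$-invariant, $\Theta(f\xi,\varphi)$ does not change when $\varphi_p$ is replaced by the average
\[ x\mapsto\int_{K_p}\xi(k)\varphi_p(k^{-1}x)\,\mathrm dk. \]
So this average is non-zero at some $x\in V_p^r$, and then $\xi$ is trivial on the stabilizer of $x$ in $K_p$. Evaluating $\xi$ on the reflections of Proposition \ref{prp:local} (iii) shows that $\chi$ is unramified at $p$. This holds for all $p$, so $\chi=1$. The same reflections now show that $\epsilon$ is trivial at every prime, and hence $\epsilon=1$. Thus $f$ lifts to degree $r$, which contradicts \ref{obs:lift}).

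We conclude that $g(\Gen)\leq m-c=\lfloor\max(3m/4,m-\mu/2)\rfloor$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sharp}]
If $\det L$ is odd, then $\mu_2\geq2\lfloor(m-1)/2\rfloor\geq\lceil m/2\rceil$.

(i) Let $k$ be an integer with $k\mu\geq m$, and write $m=\mu+t_1+\dots+t_{k-1}$ with $0\leq t_j\leq\mu$. For a prime $\ell\equiv1\bmod65$ let $\Gen$ be the genus of
\[ L=\Z(\ell)\perp\Z^{\mu-1}\perp\Z^{t_1}(65^2)\perp\dots\perp\Z^{t_{k-1}}(65^{2k-2}), \]
where $\Z^t$ carries the standard form. Both $-1$ and $\ell$ are squares modulo $5$ and $13$. So for these two primes $\mu_p=\mu$ and $\nu_p=\lceil\mu/2\rceil$. For all other odd primes $\mu_p=m$. Hence $\mu(\Gen)=\mu$. As $\lceil\mu/2\rceil\leq\lceil m/4\rceil$, the two parts of Theorem \ref{thm:main} give $g(\Gen)=m-\lceil\mu/2\rceil$ for all but finitely many $\ell$.

(ii) At an odd prime only the constituents $L_0,\dots,L_{2k-1}$ can occur. Grouping them into $k$ consecutive pairs gives $\mu(\Gen)\geq\lceil m/k\rceil$. By Theorem \ref{thm:main} (i) we get $g(\Gen)\leq m-\lceil m/(2k)\rceil$. The lattices above with $\mu=\lceil m/k\rceil$ attain this bound.
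\end{proof}

\end{document}
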